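\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\na{\nabla}
\def\al{\alpha}
\def\be{\beta}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\si{\sigma}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\Si{\Sigma}
\def\Up{\Upsilon}
\def\cA{\mathcal A}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Vacuum renormalization in Lorentz-violating QED\\
in curved spacetime beyond the linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-loop vacuum divergences produced by the photon are derived in
curved spacetime for an arbitrary spacetime-dependent coefficient $k_F$.
To all orders, they are reduced to the Maxwell divergence of an effective
metric plus a series with only even powers of the remaining components.
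The leading term of this series is evaluated, which gives the complete
counterterms through third order in $k_F$. Closed all-order expressions are
found for every covariantly constant $k_F$ and for every spherically
symmetric parity-even background. The renormalization group equations of
the gravitational sector are discussed.
\end{abstract}

\section{Introduction}

Small departures from Lorentz and CPT symmetry are described by background
tensor fields coupled to ordinary matter \cite{CK,K04}. In curved spacetime
these fields are generally not constant. Matter loops then produce
divergences built from the fields and the curvature, and the same terms
must be present in the vacuum action. Renormalization thus relates symmetry
violation in the matter sector to that in the gravitational sector. The
dimensionless coefficient $k_F^{\mu\nu\al\be}$ of the photon is a difficult
case. Power counting does not limit the order in which it can appear, and
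its birefringent part cannot be absorbed into a metric.

The one-loop renormalization of Lorentz-violating QED was carried out in
flat space in Ref.~\cite{KLP}. The curved-space calculation of
Ref.~\cite{BS} kept only the minimal part of the wave operator. It was
reviewed by Shapiro \cite{Sh}, who argued that infinitely many counterterms
are needed and that one should therefore stay at the linear order. Netto
and Shapiro \cite{NS} added the nonminimal part at first order in $k_F$.
Nonlinear results are available when there is no birefringence: for an
isotropic dielectric \cite{BKV}, for a variable gauge coupling and axion
\cite{Os}, and for the analogous scalar theory \cite{Ne}. An operator of
the same type has recently been studied in nonlinear electrodynamics
\cite{BGP}. To our knowledge, no published curved-space result for the
birefringent part goes beyond first order.

In what follows we obtain three results.
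\begin{itemize}
\item[(i)] Equation (\ref{all}) gives the divergence to all orders in an
arbitrary $k_F(x)$ and shows that, in suitable variables, the odd orders
are absent.
\item[(ii)] Equation (\ref{main}) gives the counterterms explicitly through
third order in $k_F$, for an arbitrary metric and all components of
$k_F(x)$.
\item[(iii)] Equations (\ref{exact}) and (\ref{const}) sum all orders for
spherically symmetric parity-even backgrounds and for covariantly constant
$k_F$. In particular, they prove that counterterms of every order occur.
\end{itemize}
Several tools are taken from conformal geometry. The operator $U$ used
below is that of Donaldson and Sullivan \cite{DS}. Connes obtained the
Paneitz operator from a residue of this operator with scalar coefficients
\cite{Co}, and our quadratic term extends his construction to tensor
coefficients. One of the invariants that we meet is the operator on Weyl
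tensor densities of Eastwood and Rice, written explicitly by Branson and
Gover \cite{BG}.

\section{Renormalization}

At one loop the vacuum functional is a product of a fermion determinant,
which does not contain $k_F$, and a photon determinant. It is therefore
enough to consider
\begin{equation}
S=-\frac14\int d^4x\sqrt{-g}\,\Big\{F_{\mu\nu}F^{\mu\nu}
+k_F^{\mu\nu\al\be}F_{\mu\nu}F_{\al\be}\Big\}.
\label{action}
\end{equation}
We keep all 21 components of $k_F(x)$. This includes the CPT-odd
coefficient $k_{AF}$. Indeed, gauge invariance requires locally
$(k_{AF})_\mu=\na_\mu\theta$, and the CPT-odd term is then equivalent to
adding $\theta\,\varepsilon^{\mu\nu\al\be}$ to $k_F$.

The signature is $(-+++)$ and the sphere has positive curvature. We write
$C_{\mu\nu\al\be}$ for the Weyl tensor, $E$ for the Gauss--Bonnet term, and
$P_{\mu\nu}=\frac12(R_{\mu\nu}-\frac16Rg_{\mu\nu})$. A tensor $X$ acts on
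two-forms as $(XF)_{\mu\nu}=\frac12X_{\mu\nu}{}^{\al\be}F_{\al\be}$, so
that $\tr XY=\frac14X_{\mu\nu\al\be}Y^{\al\be\mu\nu}$. The action is the
quadratic form of the matrix $\chi=1+2k_F$.

The logarithmic divergence has the form
\begin{equation}
\Ga^{(1)}_{\rm div}=-\frac{\mu^\ep}{(4\pi)^2\ep}\int d^nx\sqrt{-g}\;b,
\qquad \ep=n-4 .
\end{equation}
Total derivatives in $b$ are dropped throughout. For $k_F=0$ one has the
standard value \cite{Va}
\begin{equation}
b_0[g]=\frac1{10}\,C^2-\frac{31}{180}\,E .
\end{equation}
At each order in $k_F$ the density $b$ is a covariant polynomial, whose
coefficients do not depend on the signature. We compute it on a closed
oriented Riemannian manifold with a real positive $\chi$. There
\begin{equation}
\cA\equiv\frac1{(4\pi)^2}\int b
=\Big[\Tr e^{-tH}-2\Tr e^{-t\De_0}\Big]_{t^0},
\qquad H=\delta\chi d+d\delta ,
\label{defA}
\end{equation}
where $\delta$ is the adjoint of $d$ and $\De_0=\delta d$ is the ghost
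operator.

We shall use the following properties of the Wodzicki residue
\cite{Wo,Sc}. The residue is a trace on classical pseudodifferential
operators. It is the integral of the part of the symbol of order $-4$, so
it vanishes on smoothing operators and on multiplication by a matrix
function. For a nonnegative elliptic differential operator $A$ of second
order,
\begin{equation}
\big[\Tr e^{-tA}\big]_{t^0}=-\tfrac12\res\ln A,
\qquad
(\res\ln A)^{\textstyle\cdot}=\res(\dot AA^{-1}),
\label{resvar}
\end{equation}
where the dot denotes a variation. All inverses and identities for
pseudodifferential operators below are understood modulo smoothing
operators.

\subsection{Effective metric}

The Euclidean action is $\frac12\int F\wedge\ka F$, with $\ka=*\chi$. Let
us first show that $\cA$ depends only on $\ka$. The metric enters
Eq.~(\ref{defA}) separately through the scalar products of zero-forms and
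one-forms. Replace them by arbitrary positive local weights $m_0$ and
$m_1$. Then $H=T+L$, where
\[
T=m_1^{-1}d^{\,t}\ka\,d,\qquad L=d\delta,\qquad
\delta=m_0^{-1}d^{\,t}m_1 ,
\]
and $d^{\,t}$ is the metric-independent transpose. With
$y_i=m_i^{-1}\dot m_i$ we have
\[
\dot H=-y_1T-d\,y_0\,\delta+Ly_1,\qquad
\dot\De_0=-y_0\De_0+\delta\,y_1d .
\]
Put $\Pi_L=d\De_0^{-1}\delta$. Since $TL=LT=0$, one has $H^{-1}L=\Pi_L$,
$TH^{-1}=1-\Pi_L$ and $\delta H^{-1}d=1$. Hence
\[
\res(\dot HH^{-1})=2\res(y_1\Pi_L),\qquad
\res(\dot\De_0\De_0^{-1})=\res(y_1\Pi_L),
\]
and Eqs.~(\ref{defA}) and (\ref{resvar}) give $\dot\cA=0$.

We are now free to choose a convenient metric. The matrix $\ka$ is
self-adjoint for the positive form $F\wedge\ka F$, and the wedge product
has signature $(3,3)$. So $\ka$ has three positive and three negative
eigenvalues. Define
\begin{equation}
\hat\chi=(\ka^2)^{1/2},\qquad \hat*=\ka\,\hat\chi^{-1}.
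\label{polar}
\end{equation}
The operator $\hat*$ is an involution, symmetric for the wedge product,
and this product is positive on its $+1$ eigenspace. Such an operator is
the Hodge star of a unique conformal class \cite{DK}. Let $\hat g$ be the
metric of this class with the same volume element as $g$. In Lorentzian
signature the same formulas hold for small $k_F$, with $-\ka^2$ in place of
$\ka^2$. At first order
\begin{equation}
\hat g^{\mu\nu}=g^{\mu\nu}+k_F^{\mu\nu}
-\tfrac14\,g^{\mu\nu}(k_F)^\rho{}_\rho+O(k_F^2),
\qquad k_F^{\mu\nu}=k_F^{\mu\rho\nu}{}_\rho .
\label{ghat}
\end{equation}
Related ways to extract a metric from a constitutive tensor are discussed
in Refs.~\cite{KM,Di}.

The matrix $\hat\chi$ commutes with $\hat*$. It therefore splits into
symmetric blocks $\chi_\pm$ on self-dual and anti-self-dual forms. We use
the variables
\begin{equation}
W_\pm=\frac{1-\chi_\pm}{1+\chi_\pm}=f_\pm+w_\pm,\qquad \tr w_\pm=0 .
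\label{W}
\end{equation}
The scalars $f_\pm$ describe the gauge coupling and the axion. The
Weyl-type tensors $w_\pm$ describe birefringence. All of them are $O(k_F)$,
and in Lorentzian signature $W_-$ is the complex conjugate of $W_+$. For
the rest of this section all geometric quantities refer to $\hat g$, and
$\chi$ stands for $\hat\chi$.

\subsection{Divergences to all orders}

Let $\Pi$ be the orthogonal projector on exact two-forms. The Hodge
decomposition gives $\Pi+*\Pi*=1$. In terms of self-dual and
anti-self-dual blocks this means
\begin{equation}
\Pi=\frac12\begin{pmatrix}1&U\\U^\dagger&1\end{pmatrix}
=\iota\,\iota^\dagger,\qquad
\iota=\frac1{\sqrt2}\begin{pmatrix}1\\U^\dagger\end{pmatrix}.
\end{equation}
Here $U$ has order zero, and $\Pi^2=\Pi$ implies
$UU^\dagger=U^\dagger U=1$. The operator $U$ is conformally invariant,
because the scalar product of two-forms is.

The propagator of the field strength, $G=dH^{-1}\delta$, satisfies
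$G=\Pi G\Pi$ and $\Pi\chi G=\Pi$. Therefore
$G=\iota M^{-1}\iota^\dagger$ with $M=\iota^\dagger\chi\iota$. If $\chi$ is
varied at fixed $\hat g$, then
\begin{equation}
\dot\cA=-\tfrac12\res(\dot\chi\,G)=-\tfrac12\res(\dot MM^{-1}).
\label{Adot}
\end{equation}
The reason for the choice (\ref{W}) is that $M$ factorizes. With
$Y=UW_-U^\dagger$,
\begin{equation}
M=\tfrac12\big(\chi_++U\chi_-U^\dagger\big)
=(1+W_+)^{-1}\,(1-W_+Y)\,(1+Y)^{-1}.
\label{factor}
\end{equation}
By the trace property, $\res(\dot MM^{-1})$ is a sum over the three
factors. The first factor is a matrix function and the third is conjugate
to one, so neither contributes. Replacing $W_\pm$ by $sW_\pm$ and
integrating Eq.~(\ref{Adot}) from $s=0$ to $s=1$, we find
\begin{equation}
\cA=\frac1{(4\pi)^2}\int b_0[\hat g]
+\sum_{j=1}^\infty\frac1{2j}\res N^j,
\qquad N=W_+\,U\,W_-\,U^\dagger .
\label{all}
\end{equation}
The series converges for every positive $\chi$. Indeed,
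$\res N(1-s^2N)^{-1}$ is holomorphic in $s$ as long as the principal symbol
of $1-s^2N$ is invertible. This holds in a disk of radius greater than one,
since $\|W_\pm\|<1$.

Each term in Eq.~(\ref{all}) contains equal numbers of $W_+$ and $W_-$.
This is how the electric-magnetic duality rotation \cite{GZ},
$W_\pm\to e^{\pm i\vartheta}W_\pm$, appears in the divergences. There are
no linear or cubic terms in $W_\pm$. Consequently, \emph{the term $j=1$
determines the divergence through third order in $k_F$}.

\subsection{Form of the counterterms}

Define $b_2$ by $\int b_2=8\pi^2\res N$. This functional has four
properties.
\begin{itemize}
\item[(a)] It is local, covariant and bilinear in $W_+$ and $W_-$, and has
four derivatives, with each curvature counted as two.
\item[(b)] It is conformally invariant when the matrices $W_\pm$ are kept
fixed.
\item[(c)] It vanishes if $W_+$ or $W_-$ is a constant multiple of the unit
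matrix.
\item[(d)] It is symmetric under reversal of orientation, which exchanges
$+$ and $-$.
\end{itemize}
We now show that these properties leave four free constants.

After integration by parts, $b_2$ is described by conformally invariant
operators acting on one of the two fields. By the Bianchi identities, the
curvature and its derivatives can be expressed through the symmetrized
derivatives of $P_{\mu\nu}$ and through the Weyl tensor and its
derivatives. The former take arbitrary values at a point already for
conformally flat metrics. Hence, if an invariant operator vanishes in flat
space, each of its terms contains the Weyl tensor. It suffices to list the
flat-space operators, one invariant completion of each, and the invariant
terms with the Weyl tensor. We do this by counting spins. A derivative has
spin $(\frac12,\frac12)$, the fields $w_+$ and $C_+$ have spin $(2,0)$, and
$w_-$ and $C_-$ have spin $(0,2)$.

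\emph{The $f_+f_-$ terms.} The only flat operator is $\Box^2$, and its
completion is the Paneitz operator. It gives
\begin{equation}
I_0=\Box f_+\,\Box f_-
-2\big(R^{\mu\nu}-\tfrac13Rg^{\mu\nu}\big)\na_\mu f_+\na_\nu f_- .
\label{I0}
\end{equation}
The only terms with the Weyl tensor are $f_+f_-\tr C_\pm^2$. They are
excluded by (c).

\emph{The $w_+w_-$ terms.} The derivatives and curvatures must carry spin
$(2,2)$. It is convenient to use the product
\[
(X\circ Y)^{\mu\nu\al\be}=X^{\mu\rho\al\si}\,Y^\nu{}_\rho{}^\be{}_\si
\]
of a self-dual and an anti-self-dual Weyl-type tensor. Like the
Bel--Robinson tensor, it is totally symmetric and traceless. There is one
flat operator, with four derivatives contracted into this product.
According to Ref.~\cite{BG} (Corollary 2 and Sec.~5), the completion
\[
\na\na\na\na+4\na P\na+3(\na\na P+P\na\na)+9PP ,
\]
contracted in the same way, is conformally invariant on Weyl-type tensors
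with two upper and two lower indices. Integration by parts gives
\begin{equation}
\begin{split}
I_1&=D_+^{\rho\si}D_{-\,\rho\si}
-4P_{\al\be}\,(\na_\mu w_+\circ\na_\nu w_-)^{\mu\nu\al\be},\\
D_\pm^{\rho\si}&=(\na_\mu\na_\al+3P_{\mu\al})\,w_\pm^{\mu\rho\al\si}.
\end{split}
\label{I1}
\end{equation}
If a term contains $C_+$, the remaining two derivatives must supply the
second spin 2, and only $C_-$ can do so. The same holds with $+$ and $-$
exchanged. The only term with the Weyl tensor is thus
\begin{equation}
I_2=\tr(w_+C_+)\,\tr(w_-C_-).
\label{I2}
\end{equation}

\emph{The $w_+f_-$ terms.} There is no flat operator. By (c), the field
$f_-$ must be differentiated. Spin $(2,0)$ then occurs once in
$C_+\Box f_-$ and twice in $\na C_+\na f_-$, since $\na C_+$ has spins
$(\frac52,\frac12)$ and $(\frac32,\frac12)$. So there are at most three
independent terms. Three such terms are $J_i^\mu\na_\mu f_-$, where we omit
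the label $+$ and put
\[
J_1^\mu=w^{\mu\nu\al\be}\na^\rho C_{\rho\nu\al\be},\qquad
J_2^\mu=C^{\mu\nu\al\be}\na^\rho w_{\rho\nu\al\be},\qquad
J_3^\mu=\na^\mu\tr(wC).
\]
Consider an infinitesimal conformal transformation
$\hat g\to e^{2\si}\hat g$, with $\Up_\mu=\na_\mu\si$. Apart from overall
rescalings, $\na^\rho C_{\rho\nu\al\be}$ changes by
$\Up^\rho C_{\rho\nu\al\be}$ and $\na^\rho w_{\rho\nu\al\be}$ changes by
$3\Up^\rho w_{\rho\nu\al\be}$. Two self-dual tensors cannot form spin
$(1,1)$, so
$w^{\mu\nu\al\be}C^\rho{}_{\nu\al\be}=g^{\mu\rho}\tr(wC)+A^{\mu\rho}$ with
an antisymmetric $A^{\mu\rho}$. The three currents therefore change by
\[
\Up^\mu\tr(wC)+A^{\mu\rho}\Up_\rho,\qquad
3\Up^\mu\tr(wC)-3A^{\mu\rho}\Up_\rho,\qquad
-2\Up^\mu\tr(wC),
\]
respectively. These variations span two independent structures, and exactly
one combination is invariant:
\begin{equation}
J_\pm^\mu=3w_\pm^{\mu\nu\al\be}\na^\rho C_{\pm\,\rho\nu\al\be}
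+C_\pm^{\mu\nu\al\be}\na^\rho w_{\pm\,\rho\nu\al\be}
+3\na^\mu\tr(w_\pm C_\pm).
\label{J}
\end{equation}
The integral of $J_+^\mu\na_\mu f_-$ is not identically zero, as
Eq.~(\ref{Ivalues}) below shows. Hence the three terms form a basis and the
invariant is unique. By (d), it enters together with its mirror image,
\begin{equation}
I_3=J_+^\mu\na_\mu f_-+J_-^\mu\na_\mu f_+ .
\label{I3}
\end{equation}

We conclude that $b_2$ is a linear combination of $I_0,\dots,I_3$ with
universal coefficients. They can be read off from any sufficiently general
family of backgrounds.

\subsection{Exactly solvable backgrounds}

Let the manifold be a product of two surfaces $\Si_1\times\Si_2$, with
arbitrary Gaussian curvatures $K_1$ and $K_2$. In an adapted orthonormal
frame take
\begin{equation}
S=\frac12\int e^{2u}\Big\{e^{2\ell}\big(F_{12}^2+F_{34}^2\big)
+F_{13}^2+F_{14}^2+F_{23}^2+F_{24}^2\Big\},
\label{prod}
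\end{equation}
where $u$ and $\ell$ are arbitrary functions on $\Si_1$. The medium is
birefringent when $\ell\neq0$.

Every $O(3)$-invariant background has this form, with $\Si_2$ the unit
sphere. In that case the action consists of $F_{12}^2$, $F_{34}^2$ and a
mixed term containing a symmetric tensor on $\Si_1$. This tensor fixes $u$
and a conformal class on $\Si_1$. The metric within the class is fixed by
making the coefficients of $F_{12}^2$ and $F_{34}^2$ equal. The same
applies to planar and hyperbolic symmetry.

Give forms of degree $0,1,2$ on $\Si_1$ the weights $e^{2u+2\ell}$,
$e^{2u}$, $e^{2u+2\ell}$, and give forms on $\Si_2$ unit weight. The
resulting scalar product of two-forms on $\Si_1\times\Si_2$ is precisely
the one in Eq.~(\ref{prod}). We use the resulting products of zero-forms
and one-forms as $m_0$ and $m_1$. Then $H$ and $\De_0$ are Hodge Laplacians
of a tensor product of two de Rham complexes, and their heat traces
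factorize.

Let $Z_+$ and $Z_-$ be the heat traces on zero-forms and two-forms of
$\Si_1$, and let $Z$ be the scalar heat trace of $\Si_2$. The traces on
one-forms are $Z_++Z_--\nu_1$ and $2Z-\nu_2$, where
$\nu_i=\frac1{2\pi}\int K_i$ are the Euler numbers. Thus
\begin{equation}
\Tr e^{-tH}-2\Tr e^{-t\De_0}=(Z_++Z_--\nu_1)\,Z-\nu_2Z_+ .
\label{kunneth}
\end{equation}
Up to conjugation by a function, the operators that define $Z_\pm$ are
\[
e^{\mp2\ell}\,(-\Box+V_\pm),\qquad V_\pm=(\na u)^2\pm\Box u .
\]
They are minimal operators for the metrics obtained by multiplying that of
$\Si_1$ by $e^{\pm2\ell}$. The curvatures of these metrics are
$e^{\mp2\ell}K_\pm$, where $K_\pm=K_1\mp\Box\ell$. The standard
two-dimensional expansion \cite{Va} gives
\begin{align*}
Z_\pm&=\frac1{4\pi t}\int_{\Si_1}\Big\{e^{\pm2\ell}
+t\Big[\frac{K_1}3-(\na u)^2\Big]
+t^2e^{\mp2\ell}\Big[\frac12\Big(\frac{K_\pm}3-V_\pm\Big)^2
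+\frac{K_\pm^2}{90}\Big]+\dots\Big\},\\
Z&=\frac1{4\pi t}\int_{\Si_2}\Big\{1+\frac{tK_2}3+\frac{t^2K_2^2}{15}
+\dots\Big\}.
\end{align*}
The $t^0$ term of Eq.~(\ref{kunneth}) is the exact divergence. With
$v=u+\ell/3$ it reads
\begin{equation}
\begin{split}
b={}&\sum_\pm e^{\mp2\ell}\Big\{\frac12\Big[\frac{K_1}3-(\na u)^2
\mp\Box v\Big]^2+\frac{(K_1\mp\Box\ell)^2}{90}\Big\}\\
&+\frac2{15}K_2^2\cosh2\ell+\frac43K_2(\na u)^2-\frac{10}9K_1K_2 .
\end{split}
\label{exact}
\end{equation}
On a product, $C^2=\frac43(K_1+K_2)^2$ and $E=8K_1K_2$, so $u=\ell=0$
reproduces $b_0$. For $\ell=0$, Eq.~(\ref{exact}) agrees with the nonlinear
result of Osborn \cite{Os}. It is also even under
$(u,\ell)\to(-u,-\ell)$, as Eq.~(\ref{all}) requires.

\subsection{Divergences through third order}

The quadratic part of Eq.~(\ref{exact}) is
\begin{equation}
\begin{split}
b_2={}&(\Box v)^2+\tfrac23(2K_2-K_1)(\na v)^2
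+\tfrac43K_1\,\ell\,\Box v-\tfrac49(2K_2-K_1)\,\na\ell\cdot\na v\\
&+\tfrac1{45}(\Box\ell)^2+\tfrac4{45}K_1\,\ell\,\Box\ell
+\tfrac2{27}(2K_2-K_1)(\na\ell)^2+\tfrac4{15}(K_1^2+K_2^2)\,\ell^2 .
\end{split}
\label{quad}
\end{equation}
Let us evaluate the four invariants on the same backgrounds. Let
$\tau_\pm=\diag(\frac23,-\frac13,-\frac13)$ be the covariantly constant
matrices whose first entry refers to $e^1\wedge e^2\pm e^3\wedge e^4$. Then
$C_\pm=\frac14R\,\tau_\pm$ with $R=2(K_1+K_2)$. Up to cubic terms,
$f_\pm=-v$ and $w_\pm=-\ell\,\tau_\pm$.

Let $h_{\mu\nu}$ be the metric of $\Si_1$ minus that of $\Si_2$. The
traceless part of $P_{\mu\nu}$ is $\frac14(K_1-K_2)h_{\mu\nu}$. Let
$L_{\mu\nu}$ be the traceless Hessian of $\ell$ on $\Si_1$, for which
$\int L_{\mu\nu}L^{\mu\nu}=\int[\frac12(\Box\ell)^2-K_1(\na\ell)^2]$. The
components $\tau_\pm^{1212}=\frac13$ and $\tau_\pm^{1313}=-\frac16$ give
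\[
h_{\mu\al}\tau_\pm^{\mu\rho\al\si}=\tfrac23h^{\rho\si},\qquad
L_{\mu\al}\tau_\pm^{\mu\rho\al\si}=-\tfrac13L^{\rho\si},\qquad
\tau_\pm^{\mu\nu\al\be}\tau_{\pm\,\rho\nu\al\be}=\tfrac23\delta^\mu_\rho .
\]
It follows that
\[
D_\pm^{\rho\si}=\tfrac13L^{\rho\si}
-\tfrac16\big[\Box\ell+3(K_1-K_2)\ell\big]h^{\rho\si},\qquad
J_\pm^\mu=-\na^\mu(\ell R)+\tfrac13R\,\na^\mu\ell ,
\]
and that the second term of $I_1$ equals $-\frac49(K_1-K_2)(\na\ell)^2$.
We integrate by parts, using that $K_2$ is constant along $\Si_1$, and
obtain
\begin{equation}
\begin{split}
I_0&=(\Box v)^2+\tfrac23(2K_2-K_1)(\na v)^2,\\
I_1&=\tfrac16(\Box\ell)^2+\tfrac23K_1\,\ell\,\Box\ell
+\tfrac59(2K_2-K_1)(\na\ell)^2+(K_1-K_2)^2\ell^2,\\
I_2&=\tfrac19(K_1+K_2)^2\ell^2,\\
I_3&=-4K_1\,\ell\,\Box v+\tfrac43(2K_2-K_1)\,\na\ell\cdot\na v .
\end{split}
\label{Ivalues}
\end{equation}
Compare this with Eq.~(\ref{quad}). The terms $(\Box v)^2$,
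$(\Box\ell)^2$, $K_1K_2\ell^2$ and $K_1\ell\,\Box v$ fix the four
coefficients. The other nine terms then agree, which checks both the
classification and Eq.~(\ref{exact}).

Together with Eq.~(\ref{all}), this gives our main result. For an arbitrary
metric and an arbitrary $k_F(x)$,
\begin{equation}
\boxed{\;
b=\frac1{10}\,C^2-\frac{31}{180}\,E
+I_0+\frac2{15}\,I_1+\frac65\,I_2-\frac13\,I_3+O(k_F^4)\;}
\label{main}
\end{equation}
The invariants are defined in Eqs.~(\ref{I0})--(\ref{I3}), and all terms
are built from $\hat g$ and $W_\pm$. These fields are the algebraic
functions of $g$ and $k_F$ given by Eqs.~(\ref{polar}) and (\ref{W}), so
the expansion in the original variables is a matter of substitution. The
remainder is at least quadratic in $W_+$ and at least quadratic in $W_-$.
The term $I_0$ was known \cite{Os}. The terms $I_1$ and $I_2$ are the
leading effect of birefringence. The term $I_3$ mixes birefringence with
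the gradient of the gauge coupling and with $k_{AF}$, and is present only
when the Weyl tensor does not vanish.

\subsection{Covariantly constant coefficients}

The curved-space analog of a constant coefficient is a small but finite
$k_F$ with $\na k_F=0$. In this case the series (\ref{all}) can always be
summed. The fields $\hat g$ and $W_\pm$ are covariantly constant as well,
so $\hat g$ and $g$ have the same connection. If $w_\pm=0$, then $N$ is a
constant and $b=b_0[\hat g]$. Otherwise the holonomy algebra annihilates
the Weyl spinor $w_+$, and so preserves its principal null directions.
There are three possibilities, according to the Petrov type of $w_+$
\cite{PR}.

For types I, II and III the stabilizer of $w_+$ has a trivial Lie algebra.
The spacetime is flat and $b=0$.

For type N the stabilizer consists of null rotations. The curvature and
$w_\pm$ then have negative boost weight, so all scalars that are quadratic
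in the curvature vanish. Terms linear in the curvature are total
derivatives, and again $b=0$.

For type D the stabilizer consists of a boost and a rotation in two
orthogonal planes. The spacetime is locally a product $\Si_1\times\Si_2$,
and $\chi_\pm=\diag(\al_\pm,\be_\pm,\be_\pm)$ with constant entries. The
divergence does not change under a constant rescaling of $\chi$, which can
be absorbed into $m_0$ and $m_1$. Nor does it change when a constant
multiple of $F\wedge F$ is added to the Lagrangian. These two operations
allow us to set $\be_\pm=1$, so that $W_\pm=\diag(x_\pm,0,0)$. By
Eq.~(\ref{all}) the divergence is an analytic function of the product
$x_+x_-$ alone. It is therefore given by Eq.~(\ref{exact}) with $u=0$ and
$\tanh^2\ell=x_+x_-$, for which
$\cosh2\ell-1=2x_+x_-/(1-x_+x_-)$. Restoring $\be_\pm$, we find
\begin{equation}
b=b_0[\hat g]+\frac4{15}\,
\frac{(\al_+-\be_+)(\al_--\be_-)}{(\al_++\al_-)(\be_++\be_-)}\,
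\big(K_1^2+K_2^2\big).
\label{const}
\end{equation}
This formula includes the parity-odd components of $k_F$.

As an example, take $\al_\pm=1+k$ and $\be_\pm=1$ on a product metric $g$.
Then $\hat g=g$, the tensor $k_F$ is proportional to the number $k$, and
\begin{equation}
b-b_0=\frac{K_1^2+K_2^2}{15}\,\frac{k^2}{1+k}
=\frac{K_1^2+K_2^2}{15}\,\sum_{j\ge2}(-k)^j .
\end{equation}
Every order $j\geq2$ is present. This proves the expectation of
Ref.~\cite{Sh} that no vacuum action polynomial in $k_F$ can absorb the
divergences, and shows that this happens already at one loop.

\section{Renormalization group}

Through third order, the photon divergences are absorbed by the vacuum
action
\begin{equation}
S_{\rm vac}=\int d^4x\sqrt{-g}\,\Big\{a_1C^2[\hat g]+a_2E[\hat g]
+\sum_{i=0}^3c_iI_i\Big\}.
\end{equation}
The parameters $a_1$ and $a_2$ run as in Maxwell theory, so only four new
constants are needed. Their one-loop equations follow from
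Eq.~(\ref{main}):
\begin{equation}
\mu\frac{dc_0}{d\mu}=-\frac1{16\pi^2},\quad
\mu\frac{dc_1}{d\mu}=-\frac1{120\pi^2},\quad
\mu\frac{dc_2}{d\mu}=-\frac3{40\pi^2},\quad
\mu\frac{dc_3}{d\mu}=\frac1{48\pi^2}.
\end{equation}
The running of $k_F$ itself is of order $e^2$ and matters here only at
higher loops.

It is instructive to compare with the linear approximation. At first order
only the change (\ref{ghat}) of the metric contributes. The variation of
$\int C^2$ is the Bach tensor, so
\begin{equation}
b-b_0[g]=\frac25\,k_F^{\mu\nu}
\Big(\na^\al\na^\be+\frac12R^{\al\be}\Big)C_{\mu\al\nu\be}+O(k_F^2).
\label{first}
\end{equation}
The terms linear in the curvature agree with Ref.~\cite{NS} after use of
the Bianchi identity. We have not compared the terms quadratic in the
curvature. The Weyl-type part of $k_F$ is absent from Eq.~(\ref{first}).

References \cite{BS,Sh} consider the running of the parameters in the
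low-energy terms
\[
\phi R+\phi^{\mu\nu}R_{\mu\nu}+\phi^{\mu\nu\al\be}R_{\mu\nu\al\be}.
\]
The equations given there follow from the minimal part of the operator and
contain the Weyl-type part of $k_F$ linearly. Equation (\ref{first}) shows
that these contributions disappear from the full divergence. We can now
find what replaces them.

Let $k_F=k_++k_-$ be of Weyl type, with self-dual and anti-self-dual parts
$k_\pm$. Then $\hat g=g$, $w_\pm=-k_\pm+O(k_F^2)$ and $f_\pm=O(k_F^2)$. At
second order the terms linear in the curvature come from $I_1$ alone. We
take $\phi^{\mu\nu}$ and $\phi^{\mu\nu\al\be}$ traceless, and assign the
other terms of $I_1$ and $I_2$ to the higher-derivative part of the action.
Then $\phi$ and $\phi^{\mu\nu\al\be}$ do not run through second order,
while
\begin{equation}
\mu\frac{d\phi^{\mu\nu}}{d\mu}=-\frac1{240\pi^2}\Big(
3\,\na_\al\na_\be k_+\circ k_-+3\,k_+\circ\na_\al\na_\be k_-
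-4\,\na_\al k_+\circ\na_\be k_-\Big)^{\al\be\mu\nu}+O(k_F^3).
\end{equation}
Thus a varying birefringent coefficient does require Lorentz violation in
the gravitational sector. At one loop the effect is quadratic in $k_F$,
and the linear approximation misses it entirely.

\section{Conclusions}

The one-loop vacuum divergence of the photon with an arbitrary $k_F(x)$ is
the Maxwell divergence of an effective metric plus the even series
(\ref{all}). Its first term gives the complete counterterms (\ref{main})
through third order. The whole series has been summed for covariantly
constant coefficients and for spherically symmetric parity-even
backgrounds. For a general background we have not evaluated the terms of
fourth and higher order. Total derivatives, the coefficients of the fermion
sector and higher loops were not considered. Charged matter breaks duality,
so the absence of odd orders need not persist beyond one loop.

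\end{document}
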